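\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\h}{\underline h}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\dual}{\mathbf{D}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\MHM}{\mathrm{MHM}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\lcdef}{lcdef}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Alph{section}}

\newtheorem{lem}[equation]{Lemma}
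\newtheorem{prop}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{Hodge symmetry for singular varieties via pure Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Park and Popa on the symmetry of the
Hodge-Du Bois diamond of a variety with higher rational singularities, in its
strong form, together with its consequence for rational homology manifolds.
The difference between singular and intersection cohomology is broken into
pure Hodge modules, and the theorem follows from the usual Hodge symmetry of
each of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the extent to which the symmetries of the Hodge
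diamond survive on a singular variety. Throughout, $X$ is a reduced
equidimensional complex variety of dimension $n$, and $m\ge 0$ is an integer.
When $X$ is projective, its \emph{Hodge-Du Bois numbers} $\h^{p,q}(X)$ are the
dimensions of the spaces
$$
H^{p,q}(X):=\HH^q(X,\DB_X^p)=\gr^F_{-p}H^{p+q}(X,\C).
$$
Here $\DB^p_X$ is the $p$-th Du Bois complex, and $F_\bullet$ is Deligne's Hodge
filtration, indexed increasingly. Park and Popa proved the following.

\begin{introthm}[{\cite[Theorem A]{PP24}}]\label{thm:A}
If $X$ is normal and projective, and its singularities are pre-$m$-rational, then
$$
\h^{p,q}(X)=\h^{q,p}(X)=\h^{n-p,n-q}(X)=\h^{n-q,n-p}(X)
$$
whenever $0\le p\le m$ and $0\le q\le n$. If moreover $m\ge \frac{n-2}{2}$, then
$X$ is a rational homology manifold, and these equalities hold for all $p$ and $q$.
\end{introthm}

Their full result has a weaker hypothesis and a stronger conclusion. The
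hypothesis, \emph{condition $D_m$}, is that the natural map
$\gamma_p\colon\DB^p_X\to I\DB^p_X$ to the intersection Du Bois complex is an
isomorphism for $p\le m$. The conclusion compares $H^{p,q}(X)$ with the Hodge
space $\IH^{p,q}(X)$ of intersection cohomology. This is the version proved here;
the definitions are recalled in Section \ref{scn:Dm}.

\begin{introthm}[{\cite[Theorem 7.1, Proposition 7.4, Corollary 7.5]{PP24}}]\label{thm:B}
Assume that $X$ satisfies condition $D_m$. Then:

\noindent
(i) The map $\gamma_p$ is also an isomorphism for $p\ge n-m-1$.

\noindent
(ii) The locus where $X$ is not a rational homology manifold has codimension at
least $2m+3$, and $\lcdef(X)\le\max\{n-2m-3,0\}$.

\noindent
(iii) If $X$ is projective, the natural map $H^{p,q}(X)\to \IH^{p,q}(X)$ is an
isomorphism in each of the four ranges
$$
p\le m,\qquad q\le m,\qquad p\ge n-m-1,\qquad q\ge n-m.
$$
\end{introthm}

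\smallskip
\noindent
{\bf Earlier work.}
The first three numbers in Theorem \ref{thm:A} were shown to agree by
Friedman-Laza \cite[Theorem 3.24]{FL24} for local complete intersections, and by
Shen-Venkatesh-Vo \cite[Corollary 4.1]{SVV23} in general. The difficult one is
the fourth, which corresponds to the range $q\ge n-m$.

To reach it, Park and Popa study the cone of the map from the trivial Hodge module
to the intersection complex. Their proof has three main steps, each relying on an
induction over very general hyperplane sections. They bound the weights of the
cone, using the local Lichtenbaum theorem and a lifting lemma in the derived
category \cite[Lemma 5.1, Proposition 6.4]{PP24}. They prove a vanishing theorem
for graded de Rham complexes of mixed Hodge modules \cite[Proposition 5.2]{PP24}.
For the fourth range, they bound the supports of all the coherent cohomology
sheaves of the graded de Rham complexes of the cone \cite[Proposition 6.11]{PP24}.

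Parts of the theorem have since been revisited. Dirks-Olano-Raychaudhury
\cite{DOR25} prove a partial Poincar\'e duality under a condition equivalent to
$D_m$, and sharpen the codimension bound in (ii). Hiatt \cite{Hia25}, building on
\cite{AH24}, extends the first two ranges in (iii) to compactly supported
cohomology. Burke \cite{Bur26} improves the bound on $\lcdef(X)$, taking
\cite[Propositions 5.2 and 6.4]{PP24} as input. We are not aware of another proof
of the entire statement.

\smallskip
\noindent
{\bf Symmetry via pure Hodge modules.}
We take from \cite{PP24} the idea of studying the cone $\cC$ of
$\Q^H_X\to\IC^H_X[-n]$ and its weights. What changes is that we break $\cC$ into
simple Hodge modules \emph{before} taking cohomology. The argument is then as follows.

A simple factor of $\H^j\cC$, of weight $w$, has a Hodge diamond with the same
symmetries as that of a smooth projective variety of dimension $w$. Condition
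$D_m$ makes this diamond vanish in a band along one side, hence along all four.
The factor contributes its diamond to the cohomology of $\cC$ after a translation
by $j-w$ in the $q$-direction. One reads off from the definition of $\cC$ and
from its stalks that $w\le j\le n-1$, so the translated diamond lies in the square
$$
m+1\le p,q\le n-m-2.
$$
This gives all four ranges in (iii) at once. Part (ii) comes from Hodge symmetry
at a general point of the support of the same factor.

Thus no hyperplane sections are taken, and the fourth range needs no separate
argument. The Lichtenbaum theorem, the lifting lemma and the coherent support
estimates are not needed, and no result proved in \cite{PP24} is assumed.
Theorem \ref{thm:B} uses only the foundations of Saito's theory. As in
\cite{PP24}, to deduce Theorem \ref{thm:A} we quote from \cite{PSV24} that its
hypothesis implies $D_m$.

\section{Preliminaries}

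\subsection{Mixed Hodge modules}\label{scn:MHM}
For $\M\in D^b\MHM(X)$ and $p,q\in\Z$, we use the notation
$$
\DB^p(\M):=\gr^F_{-p}\DR(\M)[p]\in D^b_{\rm coh}(X),
\qquad
H^{p,q}(\M):=\HH^q\big(X,\DB^p(\M)\big).
$$
Each functor $\DB^p$ preserves distinguished triangles. We list the standard facts
that will be used, for $X$ a closed subvariety of a smooth quasi-projective
variety $Y$. Expositions can be found in \cite[Section 4]{KS21} and
\cite[Sections 2, 3]{Par23}.

\smallskip
\noindent
(S1) \emph{Hodge filtration} \cite[Section 5.1]{Sai88}. A mixed Hodge module $\M$
has an underlying right $\mathcal D_Y$-module, with an exhaustive increasing
filtration $F_\bullet\M$ that is bounded below. The functors $\M\mapsto F_s\M$ are
exact. The term of $\gr^F_s\DR(\M)$ in degree $-i$ is
$\gr^F_{s-i}\M\otimes\wedge^iT_Y$.

\smallskip
\noindent
(S2) \emph{Simple objects} \cite[Lemme 5.1.10]{Sai88}. Mixed Hodge modules have
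finite length, and the simple ones are pure and polarizable. Let $\cP$ be simple
of weight $w$, with support of dimension $d$. On a smooth dense open subset $S$ of
its support, $\cP$ is given by a nonzero variation of Hodge structure
$(\V,F^\bullet)$ of weight $w-d$, and
$$
\gr^F_{-p}\DR(\cP)|_S\simeq
\big[\gr_F^p\V\to\Omega^1_S\otimes\gr_F^{p-1}\V\to\cdots\to
\Omega^d_S\otimes\gr_F^{p-d}\V\big],
$$
placed in degrees $-d,\dots,0$.

\smallskip
\noindent
(S3) \emph{Duality} \cite[Sections 2.4, 5.2]{Sai88}. The duality functor $\dual$
is exact on $\MHM(X)$. For $\M\in D^b\MHM(X)$ one has
$$
R\H om\big(\gr^F_{-s}\DR(\M),\omega_X^\bullet\big)\simeq\gr^F_s\DR(\dual\M).
$$
If $\cP$ is pure of weight $w$, a polarization identifies $\dual\cP$ with
$\cP(w)$, and the formula becomes
\begin{equation}\label{eqn:selfdual}
R\H om\big(\DB^p(\cP),\omega_X^\bullet\big)\simeq\DB^{w-p}(\cP)[-w].
\end{equation}

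\smallskip
\noindent
(S4) \emph{Cohomology} \cite[2.3.7, Th\'eor\`eme 5.3.1]{Sai88},
\cite[Section 4.3]{Sai90}. If $X$ is projective, then
$H^{p,q}(\M)=\gr^F_{-p}\HH^{p+q}(X,\M)_\C$, functorially in $\M$. If $\cP$ is pure
of weight $w$, then $\HH^k(X,\cP[-w])$ is a pure Hodge structure of weight $k$.
Complex conjugation therefore gives
\begin{equation}\label{eqn:conj}
\dim H^{p,q}(\cP[-w])=\dim H^{q,p}(\cP[-w]).
\end{equation}

\smallskip
\noindent
(S5) \emph{Weights} \cite[4.5.2 and Section 4.6]{Sai90}. A complex $\M$ has
weight $\le 0$ if each $\H^j\M$ has weights $\le j$. This property is preserved by
the functors $f^*$ and $f_!$. It holds if and only if it holds for all the stalks
$\iota_x^*\M$, where $\iota_x\colon\{x\}\hookrightarrow X$.\footnote{We recall why
stalks suffice. Stratify $X$ by smooth connected subvarieties
$\iota_S\colon S\hookrightarrow X$ on which the constructible complex underlying
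$\M$ has locally constant cohomology. Then $\H^j\iota_S^*\M$ is given by a
variation of mixed Hodge structure with fibers $H^{j-\dim S}(\iota_x^*\M)$, and its
weights are those of the fibers plus $\dim S$. Hence $\iota_S^*\M$ has weight
$\le0$. So does $\M$, being an iterated extension of the objects
$\iota_{S!}\iota_S^*\M$.}

\subsection{Du Bois complexes and condition $D_m$}\label{scn:Dm}
By \cite[Section 4.5]{Sai90}, the trivial object $\Q^H_X\in D^b\MHM(X)$ has no
cohomology in degrees $>n$, and the intersection complex $\IC_X^H$, which is pure
of weight $n$, is a quotient of $\H^n\Q^H_X$. This defines a morphism
$$
\gamma\colon\Q^H_X\to\IC^H_X[-n].
$$
It is an isomorphism precisely over the locus where $X$ is a rational homology
manifold \cite{BM83}. For the \emph{local cohomological defect} we use the
topological description in \cite[Theorem 1]{RSW23}:
$$
\lcdef(X)=n-\min\{j \mid \H^j\Q^H_X\ne0\}.
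$$

Saito's comparison theorem \cite[Theorem 0.2]{Sai00} says that
$\DB^p(\Q^H_X)\simeq\DB^p_X$. The \emph{intersection Du Bois complexes} are
$I\DB^p_X:=\DB^p(\IC^H_X[-n])$, and $\gamma$ induces maps
$\gamma_p\colon\DB^p_X\to I\DB^p_X$. By the decomposition theorem, $I\DB^p_X$ is a
direct summand of $Rf_*\Omega^p_{\widetilde X}$ for a resolution
$f\colon\widetilde X\to X$. In particular it vanishes for $p<0$, as does $\DB^p_X$.

When $X$ is projective, we set $\IH^{p,q}(X):=H^{p,q}(\IC^H_X[-n])$, and write
$I\h^{p,q}$ for its dimension. For $\cP=\IC^H_X$, the formulas
\eqref{eqn:selfdual} and \eqref{eqn:conj}, together with Serre duality, give the
familiar symmetry
\begin{equation}\label{eqn:IH}
I\h^{p,q}=I\h^{q,p}=I\h^{n-p,n-q}=I\h^{n-q,n-p}.
\end{equation}

\begin{defn}[\cite{PP24}, \cite{SVV23}]
The variety $X$ satisfies \emph{condition $D_m$} if $\gamma_p$ is an isomorphism
for $0\le p\le m$, or equivalently for all $p\le m$. Its singularities are
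\emph{pre-$m$-rational} if, for $0\le p\le m$, the complex
$R\H om(\DB_X^{n-p},\omega_X^\bullet)[-n]$ has no cohomology in positive degrees.
\end{defn}

The next result serves only to pass from Theorem \ref{thm:B} to Theorem \ref{thm:A}.

\begin{prop}[{\cite[Proposition 9.4]{PSV24}}]\label{prop:PSV}
Condition $D_m$ holds for every normal variety with pre-$m$-rational singularities.
\end{prop}

\section{Hodge-Du Bois symmetry}

Parts (i) and (ii) of Theorem \ref{thm:B} are Zariski local, and in (iii) the
variety is projective. We may therefore assume from now on that $X$ is closed in a
smooth quasi-projective variety.

\subsection{Simple constituents}
A \emph{constituent of degree $j$} of $\M\in D^b\MHM(X)$ is a Jordan-H\"older
factor $\cP$ of $\H^j\M$. Truncations and composition series exhibit $\M$ as an
iterated extension of the finitely many objects $\cP[-j]$. Hence if one of the
functors $\DB^p$ or $H^{p,q}$ vanishes on all the $\cP[-j]$, it vanishes on $\M$.

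The first lemma is a converse, for vanishing in an initial range of $p$. Its first
step, the passage from a complex to its cohomology modules, is well known; it
appears for instance in \cite[Section 7]{PP24} and in \cite{DOR25}.

\begin{lem}\label{lem:inherit}
Let $\M\in D^b\MHM(X)$. If $\DB^p(\M)=0$ for all $p\le m$, then the same is true
of every constituent of $\M$.
\end{lem}

\begin{proof}
We may assume that $\N:=\dual\M$ is nonzero. By (S3), the hypothesis says that
$\gr^F_p\DR(\N)=0$ for $p\le m$. Let $s$ be the least integer such that
$F_s\H^j\N\neq0$ for some $j$. By (S1), each complex $\gr^F_s\DR(\H^j\N)$ consists
of the single sheaf $F_s\H^j\N$, in degree $0$. The spectral sequence
$$
E_2^{i,j}=\H^i\gr^F_s\DR(\H^j\N)\Longrightarrow\H^{i+j}\gr^F_s\DR(\N)
$$
thus has exactly one nonzero column, and so $\gr^F_s\DR(\N)\ne0$. It follows that
$s>m$, that is, $F_m\H^j\N=0$ for all $j$.

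If $\cP$ is a constituent of $\M$, then $\dual\cP$ is a subquotient of some
$\H^j\N$, and the exactness of $F_m$ gives $F_m\dual\cP=0$. Therefore
$\gr^F_p\DR(\dual\cP)=0$ for $p\le m$, and (S3) gives $\DB^p(\cP)=0$ for $p\le m$.
\end{proof}

For a simple module, such a vanishing propagates by duality and conjugation.
Part (i) below is the pure case of \cite[Proposition 5.2]{PP24}.

\begin{lem}\label{lem:pure}
Let $\cP$ be a simple Hodge module of weight $w$ on $X$, with $\DB^p(\cP)=0$ for
all $p\le m$. Then:

\noindent
(i) $\DB^p(\cP)=0$ unless $m+1\le p\le w-m-1$.

\noindent
(ii) $\dim\Supp\cP\le w-2m-2$.

\noindent
(iii) If $X$ is projective, then $H^{p,q}(\cP[-w])=0$ unless $m+1\le p,q\le w-m-1$.
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eqn:selfdual}, and part (iii) follows from (i) and
\eqref{eqn:conj}.

For (ii), take $d$, $S$ and $\V$ as in (S2), and let $a$ be the least integer with
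$\gr_F^a\V\neq0$. The complex in (S2) for $p=a$ has exactly one nonzero term, so
$\DB^a(\cP)\ne0$ and $a\ge m+1$. Since $\V$ has weight $w-d$, Hodge symmetry on a
fiber shows that $\gr_F^{w-d-a}\V\ne0$. Hence $w-d-a\ge a$, and
$d\le w-2a\le w-2m-2$.
\end{proof}

\subsection{Comparison with intersection cohomology}
Complete $\gamma$ to a distinguished triangle
\begin{equation}\label{eqn:cone}
\Q^H_X\overset{\gamma}{\longrightarrow}\IC^H_X[-n]\longrightarrow\cC\xrightarrow{+1}.
\end{equation}
Up to a shift, $\cC$ is the RHM-defect object of \cite{PP24}. The weight bound in
the following lemma is due to Park and Popa \cite[Proposition 6.4]{PP24}; here it
is obtained directly from the stalks.

\begin{lem}\label{lem:weights}
If $\cC$ has a constituent of degree $j$ and weight $w$, then $w\le j\le n-1$.
\end{lem}

\begin{proof}
Since $\H^j\Q^H_X=0$ for $j>n$ and $\H^n\gamma$ is surjective, we have
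$\H^j\cC=0$ for $j\ge n$.

It remains to see that $\cC$ has weight $\le0$, which by (S5) can be checked at
each point $x\in X$. The stalk $\iota_x^*\Q^H_X$ is $\Q$ in degree $0$, and it maps
injectively to $H^0(\iota_x^*\IC^H_X[-n])$. Indeed, otherwise the section
$\gamma(1)$ of the degree $0$ constructible cohomology sheaf would vanish in a
neighborhood of $x$, whereas it is nonzero at all smooth points. By
\eqref{eqn:cone}, the morphism of mixed Hodge structures
$$
H^k(\iota_x^*\IC^H_X[-n])\to H^k(\iota_x^*\cC)
$$
is then surjective for every $k$. Its source has weights $\le k$ by (S5), because
$\IC^H_X[-n]$ has weight $\le 0$. Hence so does its target.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The cone of $\gamma_p$ is $\DB^p(\cC)$, so condition $D_m$ means that
$\DB^p(\cC)=0$ for all $p\le m$. Let $\cP$ be any constituent of $\cC$, of degree
$j$ and weight $w$. By Lemma \ref{lem:inherit} it satisfies the hypothesis of
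Lemma \ref{lem:pure}, and by Lemma \ref{lem:weights} we have
$$
w\le j\le n-1.
$$

\noindent
(i) If $p\ge n-m-1$, then $p\ge w-m$, so $\DB^p(\cP)=0$ by
Lemma \ref{lem:pure}(i). As this holds for every constituent, $\DB^p(\cC)=0$.

\smallskip
\noindent
(ii) Lemma \ref{lem:pure}(ii) gives
$$
0\le\dim\Supp\cP\le j-2m-2\le n-2m-3.
$$
The locus where $X$ is not a rational homology manifold is the support of $\cC$.
This is the union of the supports of the constituents, so it has codimension at
least $2m+3$. The same inequalities show that $\H^j\cC=0$ for $j<2m+2$. For $j<n$
we have $\H^j\Q^H_X\simeq\H^{j-1}\cC$ by \eqref{eqn:cone}. Thus $\H^j\Q^H_X=0$ for
$j<\min\{n,2m+3\}$, which is the bound on $\lcdef(X)$.

\smallskip
\noindent
(iii) Suppose that $H^{p,q}(\cP[-j])=H^{p,\,q-(j-w)}(\cP[-w])$ is nonzero. By
Lemma \ref{lem:pure}(iii),
$$
m+1\le p\le w-m-1\qquad\text{and}\qquad m+1+(j-w)\le q\le j-m-1.
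$$
Since $w\le j\le n-1$, both $p$ and $q$ lie between $m+1$ and $n-m-2$. As this
holds for every constituent,
\begin{equation}\label{eqn:square}
H^{p,q}(\cC)=0\qquad\text{unless}\qquad m+1\le p,q\le n-m-2.
\end{equation}
Consequently, in each of the four ranges in the statement, both outer terms vanish
in the exact sequence induced by \eqref{eqn:cone}:
\[
H^{p,q-1}(\cC)\to H^{p,q}(X)\to\IH^{p,q}(X)\to H^{p,q}(\cC).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:PSV}, $X$ satisfies condition $D_m$, and this is all that
we use. For $p\le m$, the pairs
$$
(p,q),\qquad(q,p),\qquad(n-p,n-q),\qquad(n-q,n-p)
$$
belong respectively to the four ranges of Theorem \ref{thm:B}(iii). The
corresponding Hodge-Du Bois numbers are therefore intersection Hodge numbers, and
they agree by \eqref{eqn:IH}.

If $m\ge\frac{n-2}{2}$, then $2m+3>n$, so $X$ is a rational homology manifold by
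Theorem \ref{thm:B}(ii). In this case $\gamma$ is an isomorphism, and
\eqref{eqn:IH} gives the equalities for all $p$ and $q$.
\end{proof}

\begin{ex}[{\bf Quadric cones}]
The square in \eqref{eqn:square} cannot be made smaller. Let $Q$ be the projective
cone, with vertex $v$, over a smooth quadric of dimension $2m+2$. Let $X=Q\times A$,
where $A$ is an abelian variety of dimension $n-2m-3\ge0$. The stalk of
$\IC^H_Q[-\dim Q]$ at $v$ is the primitive cohomology of the quadric, namely $\Q$
in degree $0$ and $\Q(-m-1)$ in degree $2m+2$. Hence $\cC$ is supported on
$\{v\}\times A$, with
$$
\cC\simeq\Q^H_A(-m-1)[-2m-2]\qquad\text{and}\qquad
\DB^p(\cC)\simeq\Omega_A^{p-m-1}[-m-1].
$$
So $X$ satisfies $D_m$, and $H^{p,q}(\cC)\simeq H^{p-m-1,\,q-m-1}(A)$ is nonzero at
every point of the square.
\end{ex}

\end{document}
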